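\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Deff}[theorem]{Definition}

\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\bS}{\mathbf{\Sigma}^0}
\newcommand{\bP}{\mathbf{\Pi}^0}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ck}{\omega_1^{\mathrm{CK}}}

\begin{document}

\title[Infinitary rational relations with two states]{Wadge Degrees and Borel Ranks of Infinitary Rational Relations: Two States Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finkel proved that infinitary rational relations and effective analytic sets have the same Borel Wadge degrees. We show that every effective analytic set, Borel or not, is Wadge equivalent to a relation $U\cdot V^\om$, where $U$ and $V$ are \emph{finite} sets of pairs of binary words. So $2$-tape automata with two states, both accepting, reach all these degrees. The number two is optimal: the supremum of the Borel ranks reached with one state is $\delta^1_2$, which is smaller than the supremum $\gamma^1_2$ for two states. The value $\delta^1_2$ is also the supremum for $\om$-powers of $1$-counter languages. Finally, a countable ordinal $\alpha\geq 1$ is the Borel rank of an infinitary rational relation if and only if the codes of the ordinals below $\alpha$ form a $\Si^1_2$ set. The ordinals which are not such ranks are cofinal in $\gamma^1_2$. These results answer questions of Finkel and of Finkel and Lecomte.
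\end{abstract}

\maketitle

\section{Introduction}

A finite automaton with two independent reading heads and a B\"uchi condition accepts a set of pairs of infinite words, called an infinitary rational relation \cite{GN84}. Simonnet \cite{Sim92} and Lescow and Thomas \cite{LT94} asked how complex these relations can be topologically. They all belong to the class $\Si^1_1$ of effective analytic sets, which is the class accepted by B\"uchi Turing machines \cite{Sta97}.

Finkel found non-Borel examples \cite{Fin03}. Building on his work on $1$-counter automata \cite{Fin06}, he then proved that every Borel set in $\Si^1_1$ is Wadge equivalent to an infinitary rational relation \cite{Fin08}. In that paper, non-Borel sets are covered under a determinacy hypothesis. An analogous theorem, which includes non-Borel sets, was later obtained for automata with four blind counters \cite{Fin17,FS21}. In these simulations the number of states grows with the simulated machine, and the B\"uchi condition of that machine is passed on to the automaton.

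Our first result is that a B\"uchi condition is not needed and that two states are enough. Every $\Si^1_1$ set is Wadge equivalent to a relation $U\cdot V^\om$ with $U$ and $V$ finite (Theorem~\ref{main}). On one tape, a set of this form is always closed.

One state is not enough. By a theorem of Kechris, Marker and Sami \cite{KMS89}, the supremum of the ranks of Borel $\Si^1_1$ sets is an ordinal $\gamma^1_2$ greater than the first non-$\Delta^1_2$ ordinal $\delta^1_2$. We prove that for one-state automata, that is, for $\om$-powers of finite relations, the supremum is exactly $\delta^1_2$ (Theorem~\ref{one}).

The same proof applies to $\om$-powers of languages. Finkel and Lecomte obtained complete $\om$-powers of every recursive rank from recursive languages \cite{FL09}, and of every finite rank from $1$-counter languages \cite{FL21}; see \cite{DFL26} for recent refinements within the finite ranks. They suggested in \cite{FL08} that $\om$-powers of $1$-counter languages might have Borel ranks up to $\gamma^1_2$. We show that all recursive ranks occur, but that the supremum is $\delta^1_2$.

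Lastly, it was left open in \cite{Fin08}, and again in \cite{FS21}, whether all non-zero ordinals below $\gamma^1_2$ are Borel ranks of $\Si^1_1$ sets, or equivalently of infinitary rational relations. We characterize the ranks which occur (Theorem~\ref{ranks}) and deduce that the answer is negative (Corollary~\ref{gaps}). All results are proved in ZFC.

Sections 2 and 3 contain the background on automata and on topology. Two states are treated in Section 4, one state in Section 5, and the set of Borel ranks in Section 6.

\section{$2$-tape automata and counter machines}

We write $\lambda$ for the empty word, $x[n]=x(1)\ldots x(n)$ for the prefix of length $n$ of $x$, and $2^\om$ for $\{0,1\}^\om$. Pairs of words are concatenated componentwise. We use the same automata as \cite{Fin08}.

\begin{Deff}
A \emph{$2$-tape B\"uchi automaton} $\T=(K,\Si,\Ga,\Delta,q_0,F)$ has a finite set $K$ of states, finite alphabets $\Si$ and $\Ga$, a finite set $\Delta\subseteq K\times\Si^\star\times\Ga^\star\times K$ of transitions, an initial state $q_0$, and a set $F\subseteq K$ of accepting states. A computation is a sequence of consecutive transitions, and it reads the product of their labels. It is \emph{complete} if it reads an infinite word on each tape. We let $R_q\subseteq\Si^\om\times\Ga^\om$ be the set of pairs read by complete computations which start in $q$ and visit $F$ infinitely often. The sets $R(\T)=R_{q_0}$ are the \emph{infinitary rational relations}. We call $\T$ \emph{looping} if $F=K$.
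\end{Deff}

If $V$ is a set of pairs of finite words, $V^\om$ is the set of pairs of \emph{infinite} words which are infinite products of elements of $V$. The relations accepted with one state are exactly the sets $V^\om$ with $V$ finite. If $U$ and $V$ are finite, then $U\cdot V^\om$ is accepted by a looping automaton with two states.

A \emph{counter machine} has finitely many states, $k$ counters holding natural numbers, and a finite set $\Theta$ of transitions. A transition leads from one state to another, may require some counters to be zero and others to be non-zero, and changes each counter by $-1$, $0$ or $1$. It can only decrement a non-zero counter. Counter machines compute all recursive functions \cite{Min67}. A \emph{$1$-counter language} is a language of finite words accepted, by final states, by a non-deterministic machine with one counter and a one-way input.

\section{Topology}

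\subsection{Borel hierarchy and effective analytic sets}

Spaces of infinite words carry the Cantor topology, and $\Si^\om\times\Ga^\om$ is identified with $(\Si\times\Ga)^\om$. A \emph{cylinder} is the set of infinite extensions of a finite word. The \emph{Borel rank} of a Borel set is the least $\alpha\geq1$ such that the set is in $\bS_\alpha\cup\bP_\alpha$. The classes $\Si^1_n$, $\Pi^1_n$, $\Delta^1_n$ are always the effective (lightface) ones. A set $L\subseteq2^\om$ is $\Si^1_1$ iff there is a recursive tree $T$ on $\{0,1\}\times\om$ such that $L$ is the set of $x$ for which $T_x=\{\tau\mid (x[|\tau|],\tau)\in T\}$ has an infinite branch.

Given a binary relation $\to$, the \emph{rank} $\rho(a)$ of a point $a$ is $\infty$ if an infinite path starts at $a$, and is $\sup\{\rho(b)+1\mid a\to b\}$ otherwise. Here $\infty$ exceeds all ordinals. The rank of a tree is that of its root. Let $\WO\subseteq2^\om$ be the $\Pi^1_1$ set of codes of well-orderings of subsets of $\om$. We write $|w|$ for the order type of $w\in\WO$, and put $\WO_{<\alpha}=\{w\in\WO\mid |w|<\alpha\}$. A property involving $w$ is \emph{uniformly $\Delta^1_1$} if it has a $\Si^1_1$ definition and a $\Pi^1_1$ definition, both correct whenever $w\in\WO$.

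We use the following classical facts. For (F1)--(F4) see \cite{Mos80,Kec95}.
\begin{enumerate}
\item[(F1)] Comparing the rank of a tree, or the type of an ordering, with $|w|$ is uniformly $\Delta^1_1$. So is any property defined by arithmetical recursion along $w$.
\item[(F2)] (Boundedness.) If a continuous map sends every point of a Borel set to a well-founded tree on $\om$, then the ranks of these trees have a countable bound. If the map is recursive in $w$ and the set is $\Delta^1_1(w)$, there is a bound recursive in $w$.
\item[(F3)] The Borel rank of a $\Delta^1_1(w)$ set is recursive in $w$. If $\alpha\geq1$ is recursive in $w$, there are $\bS_\alpha$-complete and $\bP_\alpha$-complete sets with Borel codes recursive in $w$. If $w$ is $\Delta^1_2$, all ordinals recursive in $w$ are below $\delta^1_2$.
\item[(F4)] The class $\Pi^1_1$ is closed under the quantifier $\exists y\in\Delta^1_1(w)$ and has the uniformization property. Every non-empty $\Pi^1_1$ set has a $\Delta^1_2$ element. The $\Delta^1_2$ reals are the first coordinates of the $\Pi^1_1$ singletons of $2^\om\times 2^\om$.
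\item[(F5)] (Louveau \cite{Lou80}.) Let $\xi\geq1$ be recursive in $w$. If two $\Si^1_1(w)$ sets are separated by a $\bS_\xi$ set, they are separated by one with a $\bS_\xi$-code in $\Delta^1_1(w)$.
\item[(F6)] (\cite{KMS89}.) The supremum of the Borel ranks of the Borel $\Si^1_1$ sets is $\gamma^1_2$, and $\delta^1_2<\gamma^1_2$.
\end{enumerate}

\subsection{Wadge hierarchy}

We write $A\leq_W B$ if $A=f^{-1}(B)$ for some continuous map $f$ between the ambient spaces, and $A\equiv_W B$ if $A\leq_WB\leq_WA$. Wadge's lemma says that, for Borel sets $A$ and $B$, either $A\leq_WB$ or $B$ reduces to the complement of $A$.

Call a set \emph{simple} if it is a finite Boolean combination of open sets. For $n\geq0$ and $\varepsilon\in\{0,1\}$, let
\[S_{n,\varepsilon}=\{x\in2^\om\mid \varepsilon+\min(n,\text{number of $1$'s in }x)\text{ is odd}\}.\]
These sets are complete for the finite levels of the difference hierarchy and for their duals. Every simple set is Wadge equivalent to some $S_{n,\varepsilon}$ or to some $0\cdot S_{n,0}\cup1\cdot S_{n,1}$ \cite{Wad83}. A set reduces to $S_{n,\varepsilon}$ if membership in it can be guessed in the limit from prefixes, starting with the guess $\varepsilon$ (where $1$ means ``yes'') and changing the guess at most $n$ times.

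The next lemma plays the role of the equivalence $\emptyset+L\equiv_WL$ in \cite{Fin06,Fin08}. It applies to self dual sets and to non-Borel sets as well.

\begin{Lem}\label{absorb}
Let $L\subseteq2^\om$ be analytic and not simple, let $X$ be a finite alphabet, and let $g:2^\om\to X^\om$ be continuous and injective. If $R\subseteq X^\om$ satisfies $g^{-1}(R)=L$ and $R\setminus g(2^\om)$ is simple, then $R\equiv_WL$.
\end{Lem}

\begin{proof}
Let $N$ be a cylinder such that $L\cap N$ is not simple. We first show that every simple set reduces to $L$ by a map with values in $N$. If $L\cap N$ is Borel, this follows from Wadge's lemma in $N$. Otherwise $L\cap N$ is analytic and not $\bS_2$, so Hurewicz's theorem \cite[21.18]{Kec95} gives a Cantor set $C\subseteq N$ in which $C\setminus L$ is countable and dense. Then $L\cap C$ is Borel and not simple, and we apply Wadge's lemma in $C$.

Let $P$ be the closed set of those $x$ such that $L\cap N$ is simple for no cylinder $N$ containing $x$. By compactness, $L$ has a simple trace on every clopen set disjoint from $P$. In particular $P\neq\emptyset$.

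Partition $X^\om\setminus g(P)$ into maximal cylinders $u\cdot X^\om$. The trace of $R$ on each of them is simple, since $g$ is a homeomorphism onto a closed set. By maximality there is $x_u\in P$ such that $g(x_u)$ begins with $u[|u|-1]$. Define $f$ on $u\cdot X^\om$ to be a continuous reduction of this trace to $L$ with values in $x_u[|u|]\cdot2^\om$. On $g(P)$ let $f=g^{-1}$. Then $R=f^{-1}(L)$.

It remains to check continuity at a point $g(x)$ with $x\in P$. Suppose that $z_n\to g(x)$, where $z_n$ lies in the piece $u_n\cdot X^\om$. Then $|u_n|\to\infty$, so $g(x_{u_n})\to g(x)$. Hence $x_{u_n}\to x$ and $f(z_n)\to x$. Thus $R\leq_WL$, and $g$ gives the converse reduction.
\end{proof}

\section{Wadge degrees of relations accepted with two states}

\begin{theorem}\label{main}
For every $\om$-language $L$ in $\Si^1_1$ there are finite sets $U,V\subseteq\{0,1\}^\star\times\{0,1\}^\star$ such that $L\equiv_WU\cdot V^\om$. Hence looping $2$-tape automata with two states accept relations of exactly the same Wadge degrees as the $\om$-languages of B\"uchi Turing machines.
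\end{theorem}

As in \cite{Fin08}, we code infinite words by pairs and accept every pair which is not a code. A code will list the edges of a graph, and the automaton will look for an infinite path. While one head searches for the next edge, the other waits. An endless search then gives a computation which is not complete, and this replaces the B\"uchi condition. Afterwards we store the state in the positions of the heads.

The alphabets do not matter. An alphabet with at least two letters can be mapped onto a finite maximal prefix code over $\{0,1\}$. This induces a recursive homeomorphism onto $2^\om$ which commutes with products. So we assume $L\subseteq2^\om$, and allow any alphabets for $U$ and $V$.

\begin{Deff}
An \emph{effective graph} is an effectively open set $G\subseteq2^\om\times\om\times\om$. For $x\in2^\om$, the section $G_x$ is a directed graph on $\om$. We let $L_i(G)$ be the set of $x$ such that $G_x$ has an infinite path starting at $i$.
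\end{Deff}

Every $\Si^1_1$ set is of the form $L_0(G)$: take for $G_x$ the tree $T_x$, with its root numbered $0$.

Fix an effective graph $G$. There is a recursive function which assigns to each binary word $s$ either nothing or a pair $\pi(s)$, so that the pairs $\pi(x[n])$ are exactly the edges of $G_x$ and each edge occurs infinitely often. Take a machine with $k\geq 4$ counters which works in rounds. Counter $2$ is a clock, incremented by every transition and never tested. Counter $4$ holds a binary word $s$, through a recursive bijection in which $0$ stands for $\lambda$. Each round begins in the \emph{starting state} and proceeds as follows.
\begin{enumerate}
\item Empty all counters except $2$ and $4$, and compute $\pi(s)$, keeping a copy of $s$.
\item If $\pi(s)=(i,j)$, put $i$ in counter $1$ and $j$ in counter $3$, and execute once a special transition $o$.
\item Replace $s$ by $s0$ or by $s1$, and return to the starting state.
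\end{enumerate}
The choice in (3) is the only non-determinism. Every cycle of transitions through $o$ meets the starting state. Thanks to (1), a round terminates and works correctly whatever the initial contents of the counters.

Let $\Ga=\Theta\cup\{0,1\}$, and call the letters of $\Theta$ \emph{headers}. A \emph{record} is a word
\[r=t\;0^i1\;0^n1\;0^{n_1}1\;0^{n_2}1\cdots0^{n_k}1\qquad(t\in\Theta).\]
It describes the machine about to execute $t$ with counter values $n_1,\dots,n_k$. We call $i$ its \emph{source}, $n$ its \emph{stamp} and $n_3$ its \emph{target}. It is \emph{consistent} if $i=n_1$ and $n=n_2$. It is an \emph{$o$-record} if $t=o$. We write $r\vdash r'$ if $t$ can be executed with the values $n_1,\dots,n_k$, and $r'$ is a consistent record which holds the resulting values and whose header starts in the state where $t$ ends. A \emph{history} is an infinite product of records in which any two consecutive ones are related by $\vdash$.

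Let $\kappa$ be a configuration in the starting state, and let $x\in 2^\om$ extend the word held in its counter $4$. We denote by $h_\kappa(x)$ the history, made of consistent records, of the computation from $\kappa$ whose choices follow $x$. The map $h_\kappa$ is continuous and injective. When all counters of $\kappa$ are zero we write $h$ for $h_\kappa$, and $r_0$ for the first record of $h(x)$, which does not depend on $x$. By construction:
\begin{enumerate}
\item[(H1)] The stamps increase strictly along $h_\kappa(x)$. The pairs (source, target) of its $o$-records are exactly the edges of $G_x$, and each occurs infinitely often.
\item[(H2)] The histories beginning with $r_0$ are the words $h(x)$. A history with infinitely many $o$-records has a suffix of the form $h_\kappa(x)$.
\end{enumerate}

Let $E$ be the set of pairs $(u,v)\in\Ga^\om\times\Ga^\om$ with at least one of the following properties.
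\begin{enumerate}
\item[(E1)] One of $u,v$ has only finitely many headers.
\item[(E2)] One of $u,v$ has a factor $twt'$, with $t,t'\in\Theta$ and $w\in\{0,1\}^\star$, such that $tw$ is not a record.
\item[(E3)] There are factors $r_1r_2$ of $u$ and $r'_1r'_2$ of $v$, each made of two records, such that $r_1$ and $r'_1$ have the same stamp, and $r_2\neq r'_2$ or $r_1\nvdash r'_2$.
\end{enumerate}
Prefixing a pair of finite words to an element of $E$ gives an element of $E$.

\begin{Lem}\label{errors}
\leavevmode
\begin{enumerate}
\item[(a)] No pair $(h(x),h(x))$ is in $E$.
\item[(b)] If $(u_0ru,\,v_0r'v)\notin E$, where $r$ and $r'$ are records with the same stamp, then $u=v$ and $ru$ is a history.
\item[(c)] $E$ is accepted by a looping automaton $\mathcal E$ in which every $R_q$ is $\bS_2$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (a) follows from (H1). In (b), since (E1) and (E2) fail, $u=r_1r_2\cdots$ and $v=r'_1r'_2\cdots$ are products of records. Since (E3) fails, $r_1=r'_1$ and $r\vdash r_1$. Now $r_1$ and $r'_1$ have the same stamp, and we continue by induction.

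For (c), the automaton has a \emph{sink} with a loop for every pair of letters. It first guesses which property holds. For (E1), it skips a prefix of the relevant tape without moving the other head. It then enters a state whose loops read a letter of $\{0,1\}$ on that tape and any letter on the other. For (E2), it moves only one head until it has found the factor, and then enters the sink.

For (E3), it skips a prefix of the first tape in one state, and then a prefix of the second tape in another state. Next, a \emph{checking part} reads two records on each tape. It compares the stamps of $r_1$ and $r'_1$ by reading them simultaneously. It also guesses and verifies a reason why $r_2\neq r'_2$ or $r_1\nvdash r'_2$, and then enters the sink. Such a reason is either a finite-state condition, or a single inequality $\ell'\neq\ell+d$. Here $d\in\{-1,0,1\}$, $\ell'$ is the length of a block of $0$'s in $r'_2$, and $\ell$ is the length of a block of $r_1r_2$ lying \emph{after} the stamp of $r_1$. So the verification can be done by one-way heads. The finite control counts the headers and the $1$'s, so the cycles of the checking part read only $0$'s.

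A complete computation cannot stay forever in a part where only one head moves. If it stays forever in the checking part, both words end in $0^\om$ and (E1) holds. Thus $R(\mathcal E)=E$. For any state $q$, the computations from $q$ which reach the sink accept an open set. Those which end in a last state for (E1) accept a $\bS_2$ set. Those which stay in the checking part accept a countable set.
\end{proof}

We define a looping automaton $\T_G$ by adding states $q_0,p_1,\dots,p_7$ to $\mathcal E$. The states $p_l$ form the following cycle, where $a$ ranges over $\Ga$ and $p_7$ leads back to $p_1$.
\[
\begin{array}{c|ccccccc}
 &p_1&p_2&p_3&p_4&p_5&p_6&p_7\\ \hline
\text{loops}&(a,\lambda)&(0,0)&(\lambda,a)&(\lambda,0)&(0,0)&(\lambda,0)&(\lambda,0)\\
\text{to the next state}&(o,\lambda)&(1,1)&(\lambda,o)&(\lambda,1)&(1,1)&(\lambda,1)&(\lambda,1)
\end{array}
\]
Each new state has a transition labelled $(\lambda,\lambda)$ to the initial state of $\mathcal E$. The initial state of $\T_G$ is $q_0$. It has transitions $(w,\lambda)$ and $(\lambda,w)$ to the sink for every word $w\neq r_0$ of length $|r_0|$. It also has a transition $(\lambda,w_0)$ to $p_1$, where $w_0$ is the part of $r_0$ which precedes its target block.

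\begin{Lem}\label{simul}
$R(\T_G)$ contains every pair which is not of the form $(h(x),h(x))$. It contains $(h(x),h(x))$ iff $x\in L_0(G)$.
\end{Lem}

\begin{proof}
A rejected pair begins with $(r_0,r_0)$ and is not in $E$. It is therefore of the form $(h(x),h(x))$, by Lemma~\ref{errors}(b) and (H2).

Consider a complete computation which enters the cycle and reads a pair outside $E$. It cannot leave the cycle. It makes infinitely many turns, because the loops at each state either move only one head or read only $0$'s. Suppose that a turn starts in $p_1$ with the second head in front of $0^j1$. Then the first head selects an $o$-record with source $j$. The second head selects an $o$-record with the same stamp, and stops in front of its target block.

On $(h(x),h(x))$, every accepting computation enters the cycle, and does so with $j=0$. By (H1), the two heads select the same record in each turn. So the successive turns follow an infinite path of $G_x$ from $0$. Conversely, any such path can be followed, because every edge occurs beyond the current positions of both heads.
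\end{proof}

We now remove the states. Representing a state by the place where a factorization cuts a block is a device used, for infinite dictionaries on one tape, in \cite{FL09}. Here the dictionary must be finite and a head may wait for arbitrarily long, so the state is carried by the head which moved last.

\begin{Lem}\label{collapse}
For every looping automaton $\T$ over $\Ga$ there are finite sets $U,V$ of pairs of words with the following properties.
\begin{enumerate}
\item[(a)] $U\cdot V^\om=\varphi(R(\T))\cup O$, where $\varphi$ is a continuous injection defined on $\Ga^\om\times\Ga^\om$, and $O$ is an open set disjoint from the range of $\varphi$.
\item[(b)] $R(\T)\leq_WV^\om$. If $\bC$ is $\bS_\alpha$ or $\bP_\alpha$ with $\alpha\geq2$, and every $R_q$ is in $\bC$, then $V^\om\in\bC$.
\end{enumerate}
\end{Lem}

\begin{proof}
Eliminate the transitions labelled $(\lambda,\lambda)$ in the usual way, and subdivide the others, so that each transition reads exactly one letter. The old sets $R_q$ are unchanged, and the new ones have the form $(u,v)\cdot R_q$. We may assume that the states are $1,\dots,m$, with $m\geq2$ and with $1$ initial.

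Let $N=m+1$, and take new letters $c_1,\dots,c_N$. Put
\[d_i=c_ic_{i-1}\cdots c_1,\qquad b_i=c_Nc_{N-1}\cdots c_{i+1},\qquad e(a)=a\,d_N\quad(a\in\Ga),\]
so that $d_0=\lambda$ and $b_id_i=d_N$. Extend $e$ to a morphism. A two-letter word is \emph{forbidden} unless it has one of the forms $ac_N$, $c_{i+1}c_i$, $c_1a$, with $a\in\Ga$. The pairs of infinite words without forbidden factors form the union $W$ of the disjoint compact sets
\[W_{i,j}=\{(d_i\,e(u),\,d_j\,e(v))\mid u,v\in\Ga^\om\},\qquad0\leq i,j\leq N.\]
A word is \emph{marked} if it begins with $c_N$ or has a forbidden factor within its first $2N$ letters. A pair is marked if one of its components is. Let $\Phi$ be the clopen set of marked pairs of infinite words.

Let $V_0$ be the set of marked pairs of words of length at most $3N$. Let $V_1$ consist of the pairs
\[
\begin{array}{lll}
(d_p\,a\,b_q,\ \lambda)\ \text{ and }\ (a\,b_q,\ d_p)&&\text{for each transition }(p,a,\lambda,q),\\[2pt]
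(\lambda,\ d_p\,a\,b_q)\ \text{ and }\ (d_p,\ a\,b_q)&&\text{for each transition }(p,\lambda,a,q).
\end{array}
\]
Put $V=V_0\cup V_1$ and $U=V_0\cup\{(c_2,c_1)\}$.

\emph{Marked pairs are accepted.} Remove the first $2N$ letters of a marked infinite word. If the remainder is not marked, then $c_N$ occurs among its first $N+1$ letters. So every marked infinite word is the product of a marked word of length at most $3N$ and a marked infinite word. Iterating this, and reading the other component one letter at a time, we get $\Phi\subseteq V_0^\om$. Hence $V_0\cdot V^\om=\Phi$, and the open set $\Omega=V^\star\cdot\Phi$ is contained in $V^\om$.

\emph{Outside $W$.} We have $V^\om\setminus W\subseteq\Omega$. This is clear for a factorization which uses $V_0$. Otherwise all the factors have components of length less than $2N$. The remainder is then marked just before the factor in which a forbidden word begins.

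\emph{Inside $W$.} For $1\leq p\leq m$, let both $(d_pe(u),e(v))$ and $(e(u),d_pe(v))$ represent $\T$ in state $p$ with $(u,v)$ still to be read. These pairs are not marked. The elements of $V_1$ which are prefixes of such a pair correspond exactly to the transitions available to $\T$, and removing one leaves a representative of the next configuration. A product of such factors is infinite on both tapes iff the computation is complete. So the traces of $V^\om$ on $W_{p,0}$ and on $W_{0,p}$ are copies of $R_p$.

The trace on every other $W_{i,j}$ is closed. It is empty if $i=j=0$, and it is all of $W_{i,j}$ if $i=N$ or $j=N$. If $1\leq i,j\leq m$, only factors with an empty component can ever be used. The two tapes are then read independently, and by K\"onig's lemma the trace is a product of two closed sets.

So $V^\om$ is the union of $\Omega$, a closed set, and finitely many copies of sets $R_p$ lying in compact sets. This proves (b). For (a), put
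\[\varphi(u,v)=(c_2,c_1)\cdot(d_1e(u),e(v)),\qquad O=\Phi\cup(c_2,c_1)\cdot\Omega.\]
The range of $\varphi$ misses $O$, since $N\geq3$ and $W_{1,0}\cap\Omega=\emptyset$. If $z\in V^\om$ and $(c_2,c_1)\cdot z\notin O$, then $z\in W$ and $(c_2,c_1)\cdot z$ is not marked, which forces $z\in W_{1,0}$. Therefore $U\cdot V^\om=\varphi(R(\T))\cup O$.
\end{proof}

Lemma~\ref{absorb} does not apply to simple sets. For these we use a variant of the last construction, in which the second tape only keeps time.

\begin{Lem}\label{finite}
Every simple set is Wadge equivalent to a set $U\cdot V^\om$ with $U$ and $V$ finite.
\end{Lem}

\begin{proof}
The empty set, the whole space and a proper cylinder have this form. So it suffices to treat $S_{n,\varepsilon}$ and $0\cdot S_{n,0}\cup1\cdot S_{n,1}$ for $n\geq1$.

Let $\mathcal D_\varepsilon$ be the deterministic automaton over $\{0,1\}$, with states $0,\dots,n$, which counts the $1$'s up to $n$. Call the state $l$ \emph{good} if $\varepsilon+l$ is odd. If $n$ is not good, delete it and the transitions leading to it. Let $\mathcal D$ be $\mathcal D_\varepsilon$ in the first case, and the disjoint union of $\mathcal D_0$ and $\mathcal D_1$ in the second. Renumber its states as $1,\dots,m$, and use the notation of the previous proof with $\Ga=\{0,1\}$.

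The second alphabet is $\{0,1\}$, and $U=\{(\lambda,\lambda)\}$. The set $V$ contains $(w,0)$ and $(w,1)$ for every marked word $w$ of length at most $3N$. For each transition from $p$ to $q$ reading $a$, it contains $(d_pab_q,0)$ and $(d_pab_q,1)$ if $q$ is good, and $(d_pab_q,\lambda)$ otherwise. If $p$ is the initial state of $\mathcal D_\varepsilon$, then $x\mapsto(d_pe(x),0^\om)$ reduces $S_{n,\varepsilon}$ to $V^\om$.

Conversely, suppose that the first tape begins with $c_p$, where $p$ is a state of $\mathcal D_\varepsilon$. As long as the remainder is not marked, the factorization of this tape is forced and follows $\mathcal D_\varepsilon$. If a marked remainder appears, the pair is accepted. If a deleted transition is needed before that, it is rejected. If neither happens, it is accepted iff the eventual state is good.

Start with the guess $\varepsilon$, and then guess ``yes'' exactly when the current state is good, until one of the two events settles the answer. Acceptance in a state which is not good costs the same as a move to the next state, which exists. Rejection costs the same as a move to the deleted state. So there are at most $n$ changes. On pairs whose first tape begins with none of $c_1,\dots,c_m$, membership is a clopen condition. Splitting according to the first letter gives the required reduction.
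\end{proof}

\begin{proof}[End of proof of Theorem~\ref{main}]
By Lemma~\ref{finite} we may assume that $L=L_0(G)$ is not simple. Apply Lemma~\ref{collapse} to $\T_G$, and put $R=U\cdot V^\om$ and $g(x)=\varphi(h(x),h(x))$. By Lemma~\ref{simul}, $g^{-1}(R)=L$ and
\[R\setminus g(2^\om)=O\cup\bigl(\varphi(\Ga^\om\times\Ga^\om)\setminus g(2^\om)\bigr).\]
This set is simple, so $R\equiv_WL$ by Lemma~\ref{absorb}. The last assertion of the theorem follows because every infinitary rational relation is $\Si^1_1$.
\end{proof}

\section{Relations accepted with one state}

\begin{theorem}\label{one}
\leavevmode
\begin{enumerate}
\item[(a)] Let $V$ be a recursive set of finite words, or of pairs of finite words. If $V^\om$ is Borel, its Borel rank is less than $\delta^1_2$.
\item[(b)] The supremum of the Borel ranks of the Borel relations $V^\om$, with $V$ a finite set of pairs of binary words, is $\delta^1_2$. For $3\leq\alpha<\ck$, these relations include $\bS_\alpha$-complete and $\bP_\alpha$-complete ones.
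\item[(c)] Both assertions of (b) also hold for $\om$-powers of $1$-counter languages.
\end{enumerate}
\end{theorem}

With a single state, a computation may start in the middle of a code. So the lower bounds require control of all the sets $L_i(G)$.

\begin{Lem}\label{transfer}
Let $\bC$ be $\bS_\alpha$ or $\bP_\alpha$, with $3\leq\alpha<\om_1$. Let $G$ be an effective graph with $L_i(G)\in\bC$ for all $i$. Then there is a finite set $V$ of pairs such that $V^\om\in\bC$ and $L_0(G)\leq_WV^\om$. There is also a $1$-counter language with these two properties.
\end{Lem}

\begin{proof}
By Lemmas~\ref{simul} and~\ref{collapse}, the first assertion follows if $R_q\in\bC$ for every state $q$ of $\T_G$. Lemma~\ref{errors} covers the states of $\mathcal E$, and the case of $q_0$ follows from that of $p_1$. So let $q$ be a state of the cycle. Note that $E\subseteq R_q$.

Consider the countably many compact sets $Y$ which are ranges of maps
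\[z(x)=(u_0\,h_\kappa(x),\ v_0\,h_\kappa(x)),\qquad u_0,v_0\in\Ga^\star.\]
A pair in $R_q\setminus E$ is accepted with infinitely many turns. By Lemma~\ref{errors}(b) and (H2), it lies in some $Y$. So $R_q$ is the union of $E$ and of the sets $Y\cap R_q$. Its complement is the union of the sets $Y\setminus R_q$ and of the complement of $E\cup\bigcup Y$. As $\alpha\geq3$, it suffices to prove that each $Y\cap R_q$ is in $\bC$.

Fix $u_0,v_0,\kappa$. Call a record of $h_\kappa(x)$ \emph{late} if its stamp exceeds $|u_0|+|v_0|$. Consider the finite computations on $z(x)$ which start in $q$, stay in the cycle, end in $p_1$, and read no letter of a late record. Let $J(x)$ be the set of $j$ such that one of them leaves the second head in front of $0^j1$. This set depends only on the part of $z(x)$ before the late records, so it is finite and locally constant in $x$. We claim that, for $z(x)\notin E$,
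\begin{equation}\label{eq}
z(x)\in R_q\iff x\in\bigcup_{j\in J(x)}L_j(G).
\end{equation}
Since $\bC$ is closed under finite unions and contains $E$, this gives $Y\cap R_q\in\bC$.

The implication from right to left follows from (H1). For the converse, take an accepting computation. Nothing late is read before its first visit to $p_1$. Indeed, until then the first head reads no header and so stays in $u_0$, and any record selected by the second head has its stamp matched against a factor of $u_0$. Now take the last visit to $p_1$ before which nothing late has been read. It gives some $j\in J(x)$. In the next turn one of the two selected records is late. They have the same stamp, so they are the same record of $h_\kappa(x)$. From this turn on, the computation follows an infinite path of $G_x$ from $j$. This proves \eqref{eq}.

For the second assertion, call a \emph{defect} a factor as in (E2), or a factor $rr'$ made of two records with $r\nvdash r'$. Let $A\subseteq\Ga^\star$ consist of the words which begin with a header, the words which contain a defect, and the words of
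\[A_1=\bigcup_{j\geq0}0^j1\;\Ga^\star\;o\;0^j1\;(0^\star1)^3.\]
Each case requires at most one comparison of two blocks, so $A$ is a $1$-counter language. Every word of $A^\om$ has infinitely many headers. Let $E'$ be the set of words with infinitely many headers which begin with a header or contain a defect. Then $E'$ is $\bP_2$, and $E'\subseteq A^\om$, as one sees by cutting just before headers.

A word of $A^\om\setminus E'$ is a non-empty binary word followed by a history. Its factorizations use only $A_1$, because each factor from $A_1$ ends in front of a target block. By (H2) the word has the form $u_0h_\kappa(x)$. For any word $u_0h_\kappa(x)\notin E'$, consideration of the last cut inside $u_0$ shows that it is in $A^\om$ iff $x\in\bigcup_{j\in J}L_j(G)$. Here $J$ is the finite set of those $j$ such that $u_0$ has a prefix in $A_1^\star\,0^j1$. The decomposition used above, with $E'$ in place of $E$, gives $A^\om\in\bC$. For $u_0=1$ we have $J=\{0\}$, so $x\mapsto1\,h(x)$ reduces $L_0(G)$ to $A^\om$.
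\end{proof}

In the next two lemmas the vertices are finite objects, numbered recursively. The first lemma serves the same purpose as the effective Kuratowski theorem of \cite{FL09}.

\begin{Lem}\label{recgraph}
Let $\bC$ be $\bS_\alpha$ or $\bP_\alpha$, with $3\leq\alpha<\ck$. There is an effective graph $G$ such that every $L_i(G)$ is in $\bC$ and $L_0(G)$ is $\bC$-complete.
\end{Lem}

\begin{proof}
Take a recursive $\bC$-code of a complete set. This is a recursive well-founded tree whose nodes $\tau$ denote sets $B_\tau$. Leaves denote clopen sets, and each other node denotes the union or the intersection of the sets $B_{\tau n}$, $n\in\om$. A \emph{task} is a leaf, a union node, or a pair $(\tau,n)$ with $\tau$ an intersection node. The pair $(\tau,n)$ denotes $\bigcap_{l\geq n}B_{\tau l}$, and we identify $\tau$ with $(\tau,0)$. Every task denotes a set in $\bC$.

The vertices of $G$ are the finite queues of tasks, and vertex $0$ is the queue containing only the root. The empty queue has a loop. Any other edge removes the first task of the queue. A leaf $\tau$ can be removed only if $x\in B_\tau$. When a union node $\tau$ is removed, some $\tau n$ is appended. When $(\tau,n)$ is removed, both $\tau n$ and $(\tau,n+1)$ are appended.

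If $x$ lies in all the sets denoted by a queue, some edge preserves this property, so there is an infinite path. Conversely, along an infinite path every task is eventually removed. Induction on the tree then shows that $x$ lies in the set denoted by each task which occurs. So $L_i(G)$ is the finite intersection of the sets denoted by the queue $i$.
\end{proof}

\begin{Lem}\label{highgraph}
For $1\leq\alpha<\delta^1_2$ there is an effective graph $G$ such that every $L_i(G)$ is Borel and $L_0(G)$ has Borel rank at least $\alpha$.
\end{Lem}

\begin{proof}
View $x\in2^\om$ as a binary relation $\to_x$ on $\om$, with rank function $\rho_x$. Take a $\Delta^1_2$ code $w$ of $\alpha$ and a $\bS_\alpha$-complete set $B\in\Delta^1_1(w)$. There is a map $f$, recursive in $w$, such that $x\in B$ iff $\rho_{f(x)}(0)\neq\infty$. By (F2) and (F3), these ranks are less than some $\alpha'<\delta^1_2$ for $x\in B$. So for every countable $\beta\geq\alpha'$, the map $f$ reduces the complement of $B$ to $\{x\mid\rho_x(0)\geq\beta\}$. We shall obtain such a set as $L_0(G)$.

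By (F4) there is a $\Pi^1_1$ singleton whose first coordinate codes $\alpha'$. Take a recursive tree for its complement, and join it at the root with the tree of attempts to find a descending sequence in the first coordinate. This gives a recursive tree $T$ on $\{0,1\}\times\om$ such that exactly one section $T_y$ is well-founded, and the rank $\beta$ of this section is at least $\alpha'$.

Enumerate the finite sequences of integers recursively as $\tau_0,\tau_1,\dots$, each after its proper prefixes. Then $|\tau_n|\leq n$, so $y[n]$ decides whether $\tau_n\in T_y$. The vertices of $G$ are the tuples $v=(s;a_0,\dots,a_n)$ with $s\in\{0,1\}^n$ and $a_0,\dots,a_n\in\om$. Vertex $0$ is $(\lambda;0)$. There are two kinds of edges from $v$ in $G_x$.
\begin{itemize}
\item An \emph{extension} leads to $(s';a_0,\dots,a_{n+1})$, where $s'$ is $s0$ or $s1$. If $s'$ puts $\tau_{n+1}$ in the tree and $\tau_m$ is the parent of $\tau_{n+1}$, we require $a_m\to_xa_{n+1}$. Otherwise we require $a_{n+1}=a_0$.
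\item A \emph{restart} leads to $(\lambda;b)$, where $a_m\to_xb$ for some $m\leq n$.
\end{itemize}

A tree maps homomorphically into $\to_x$, with its root sent to $b$, iff its rank is at most $\rho_x(b)$. So an infinite path of extensions starts at $v$ iff some $y$ extending $s$ has the following property: whenever $m\leq n<l$ and $\tau_l\in T_y$ is a child of $\tau_m$, either $\rho_x(a_m)=\infty$ or the rank of $\tau_l$ in $T_y$ is less than $\rho_x(a_m)$. For fixed $v$, this condition depends only on $\rho_x(a_0),\dots,\rho_x(a_n)$. For $v=(\lambda;a)$ it is equivalent to $\rho_x(a)\geq\beta$.

Let $M=\max_m\rho_x(a_m)$. If $M>\beta$, a restart leads to some $(\lambda;b)$ with $\rho_x(b)\geq\beta$, so $x\in L_v(G)$. Suppose that $M\leq\beta$. This maximum does not increase along extensions, and it decreases at each restart. An infinite path with a restart would thus have a last one, leading to some $(\lambda;b)$ with $\rho_x(b)<\beta$, and this is impossible. So in this case every infinite path consists of extensions, and membership in $L_v(G)$ depends only on a tuple of ordinals $\leq\beta$.

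There are countably many such tuples, and each defines a Borel set by (F1). Hence $L_v(G)$ is Borel. Moreover $L_0(G)=\{x\mid\rho_x(0)\geq\beta\}$.
\end{proof}

\begin{proof}[End of proof of Theorem~\ref{one}]
For (a) we use the rank of the tree of factorizations, which Lecomte studied for $\om$-powers of languages in \cite{Lec05}. Replace $V$ by the recursive set of those finite products of its elements which have no empty component. This does not change $V^\om$. Let $\rho$ be the rank for the relation ``$z\to z'$ iff $z\in V\cdot z'$''. Then $\rho(z)$ is the rank of a tree on $\om$ depending recursively on $z$, and $V^\om=\{z\mid\rho(z)=\infty\}$.

If $V^\om$ is Borel, then $\rho$ has a countable bound on its complement, by (F2). So the set
\[\{w\in\WO\mid\forall z\ \ \rho(z)\neq|w|\}\]
is non-empty. It is $\Pi^1_1$ by (F1), so it has a $\Delta^1_2$ element $w$. The ordinal values of a rank function form an initial segment. Therefore $V^\om=\{z\mid\rho(z)\geq|w|\}$. This set is $\Delta^1_1(w)$, and (a) follows from (F3).

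Parts (b) and (c) follow from (a) and Lemmas~\ref{transfer}, \ref{recgraph} and~\ref{highgraph}, since countably many Borel sets always lie in a common class $\bS_\xi$.
\end{proof}

By (F6), some Borel $\Si^1_1$ set has rank greater than $\delta^1_2$. This gives the following.

\begin{Cor}
Two is the least number of states with which $2$-tape B\"uchi automata reach all Wadge degrees of $\Si^1_1$ sets, or even all their Borel ranks.
\end{Cor}

\section{Borel ranks of infinitary rational relations}

Call a countable ordinal $\alpha$ a \emph{cut} if $\WO_{<\alpha}$ is $\Si^1_2$.

\begin{theorem}\label{ranks}
For a countable ordinal $\alpha\geq1$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\alpha$ is the Borel rank of a relation $U\cdot V^\om$ with $U$ and $V$ finite.
\item[(b)] $\alpha$ is the Borel rank of an infinitary rational relation.
\item[(c)] $\alpha$ is the Borel rank of a $\Si^1_1$ set.
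\item[(d)] $\alpha$ is a cut.
\end{enumerate}
\end{theorem}

The first three conditions are equivalent by Theorem~\ref{main}. The connection between ranks of $\Pi^1_1$ Borel sets and definable sets of ordinals comes from \cite{KMS89}; see also \cite{CSW22}, where it is studied through the constructible hierarchy. Those arguments determine the supremum of the ranks. Here we need to control each rank exactly.

\begin{Lem}\label{nec}
The Borel rank $\alpha$ of a Borel $\Si^1_1$ set $L$ is a cut.
\end{Lem}

\begin{proof}
Let $T$ be a recursive tree for $L$, and let $P_\eta$ be the set of $x$ such that $T_x$ has rank less than $\eta$. Each $P_\eta$ is disjoint from $L$. By (F2), $P_\eta$ is the complement of $L$ for some countable $\eta$. So for $\xi\geq1$, we have $\xi<\alpha$ iff there is a countable $\eta$ such that no set in $\bS_\xi\cup\bP_\xi$ contains $L$ and misses $P_\eta$.

Let $w,w'\in\WO$ code $\xi$ and $\eta$. Both $L$ and $P_\eta$ are $\Si^1_1(w,w')$, uniformly. By (F5), applied to the two sets in either order, a separating set exists iff there is one with a $\bS_\xi$-code or a $\bP_\xi$-code in $\Delta^1_1(w,w')$. To be a code of level $|w|$ for a set which contains $L$ and misses $P_{|w'|}$ is a $\Pi^1_1$ condition. By (F4), the existence of a separating set is a $\Pi^1_1$ condition on $(w,w')\in\WO^2$. Negating it and quantifying existentially over $w'\in\WO$, we see that $\WO_{<\alpha}$ is $\Si^1_2$.
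\end{proof}

For the converse we work in the closed space of linear orderings $w$ with field $\om$. Let $|n|_w$ be the order type of the set of predecessors of $n$ if this set is well ordered, and $\infty$ otherwise. We have $|n|_w\leq\delta$ iff $|m|_w<\delta$ for all $m<_wn$. Induction on $\delta$ shows that this condition is $\bP_{\delta+1}$. Hence
\begin{equation}\label{level}
\{w\mid |n|_w=\delta\}\in\bP_{\delta+1}.
\end{equation}
Let $\gamma$ be a countable limit ordinal. The set $\WO_\gamma$ of orderings of $\om$ of type $\gamma$ is defined by $\forall n\,\exists\delta<\gamma\ (|n|_w=\delta)$ and $\forall\delta<\gamma\,\exists n\ (|n|_w=\delta)$. So it is $\bP_{\gamma+1}$.

A witness for the $\Si^1_2$ statement $|w|<\alpha$ may involve ordinals much larger than $\alpha$. The next lemma chooses witnesses whose Borel complexity is nevertheless controlled by $|w|$.

\begin{Lem}\label{witness}
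Let $\alpha$ be a cut. There is a $\Pi^1_1$ set $C=\bigcup_\gamma C_\gamma$, where $\gamma$ ranges over the limit ordinals below $\alpha$, such that each $C_\gamma$ is a non-empty $\bP_{\gamma+1}$ subset of $\WO_\gamma\times2^\om$.
\end{Lem}

\begin{proof}
We use standard facts about forcing and the constructible universe $\bL$ \cite{Jec02}. We first recall why there is a $\Si_1$ formula $\chi$ of set theory such that, for infinite countable $\gamma$,
\[\gamma<\alpha\iff\bL\models\chi(\gamma).\]
Let $\psi(w)$ say that some ordering isomorphic to $w$ satisfies a fixed $\Si^1_2$ definition of $\WO_{<\alpha}$. This formula is $\Si^1_2$ and provably invariant under isomorphism. Let $w$ code $\gamma$. Force over the universe with the collapse of $\gamma$ to $\om$, and let $w_H\in\bL[H]$ be the code of $\gamma$ given by the generic $H$. By Shoenfield's absoluteness theorem and invariance, $\psi(w)$ holds iff $\psi(w_H)$ holds in the extension, iff $\psi(w_H)$ holds in $\bL[H]$. So $\gamma<\alpha$ iff, in $\bL$, the collapse of $\gamma$ forces $\psi(w_H)$. A $\Si^1_2$ formula is equivalent to a $\Si_1$ formula, and forcing a $\Si_1$ formula is a $\Si_1$ property. This gives $\chi$.

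For a limit $\gamma<\alpha$, let $\eta=\eta(\gamma)$ be the least limit ordinal above $\gamma$ such that $\bL_\eta\models\chi(\gamma)$. The elements of $\bL_\eta$ definable from ordinals $\leq\gamma$ form an elementary substructure. By condensation and minimality, its transitive collapse is $\bL_\eta$, and the collapse fixes the ordinals $\leq\gamma$. So every element of $\bL_\eta$ is definable from such ordinals. For $w\in\WO_\gamma$, let $y_w\in2^\om$ code the complete theory of the structure with constants
\[(\bL_{\eta(\gamma)},\in,\gamma,|0|_w,|1|_w,\dots).\]
All its elements are definable, so it has a copy on $\om$ recursive in $y_w$. Put $C_\gamma=\{(w,y_w)\mid w\in\WO_\gamma\}$.

Then $(w,y)\in C$ iff there is a structure $(\om,\in',c,c_0,c_1,\dots)$ in $\Delta^1_1(y)$ such that:
\begin{itemize}
\item it is well-founded and extensional, and satisfies the sentence which characterizes the limit levels of $\bL$ among transitive sets;
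\item it satisfies ``$c$ is a limit ordinal, $\chi(c)$ holds, and $\chi(c)$ holds in no limit level of $\bL$ containing $c$'';
\item $n\mapsto c_n$ is an isomorphism from $w$ onto the $\in'$-members of $c$, and $y$ codes the theory of the structure.
\end{itemize}
Well-foundedness is $\Pi^1_1$, and the other conditions are $\Delta^1_1$. So $C$ is $\Pi^1_1$ by (F4).

Finally, fix $\gamma$. For $w\in\WO_\gamma$, the equality $y=y_w$ is the conjunction of the following statements, over all formulas $\sigma$, all $n_1,\dots,n_r\in\om$ and all $\delta_1,\dots,\delta_r<\gamma$:
\begin{quote}
if $|n_i|_w=\delta_i$ for all $i\leq r$, then $y$ gives to $\sigma(c,c_{n_1},\dots,c_{n_r})$ the truth value of $\sigma(\gamma,\delta_1,\dots,\delta_r)$ in $\bL_{\eta(\gamma)}$.
\end{quote}
That truth value does not depend on $(w,y)$. By \eqref{level}, each of these countably many statements defines a set of Borel rank less than $\gamma$. Hence $C_\gamma\in\bP_{\gamma+1}$.
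\end{proof}

\begin{Lem}\label{uniform}
There are sets $Z^w_l\subseteq2^\om$, for $l\in\om$ and $w$ a well-ordering of $\om$, such that ``$x\in Z^w_l$'' is uniformly $\Delta^1_1$ and, for every countable limit $\gamma$ and every $l\geq1$:
\begin{enumerate}
\item[(a)] every $\bP_{\gamma+l}$ set reduces to $Z^w_l$ when $w\in\WO_\gamma$;
\item[(b)] the set $\{(w,x)\mid w\in\WO_\gamma,\ x\in Z^w_l\}$ is $\bP_{\gamma+l}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Split the letters of $x$ other than $x(1)$ recursively into infinite words $(x)_{m,i}$, for $m,i\in\om$. Whenever $|n|_w$ is an ordinal, define by recursion
\[B^w_n=\{x\mid x(1)=1\ \text{ or }\ \exists m<_wn\ \exists i\ \ (x)_{m,i}\notin B^w_m\}.\]
For a well-ordering $w$, put
\[Z^w_0=\{x\mid\forall m,i\ \ (x)_{m,i}\in B^w_m\},\qquad Z^w_{l+1}=\{x\mid\forall i\ \ (x)_{0,i}\notin Z^w_l\}.\]
These definitions are uniformly $\Delta^1_1$ by (F1).

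If $|n|_w=0$, every clopen set reduces to $B^w_n$. If $|n|_w=\delta\geq1$, every $\bS_\delta$ set reduces to $B^w_n$, by induction. Indeed, write the set as $\bigcup_iA_i$, where the complement of $A_i$ reduces to $B^w_{m_i}$ for some $m_i<_wn$. Use these reductions for the components $(m_i,i)$, use $1^\om$ for the other components, and let the first letter be $0$. In the same way every $\bP_\gamma$ set reduces to $Z^w_0$ when $|w|=\gamma$. Now (a) follows by induction on $l$.

Let $D_{n,\delta}=\{(w,x)\mid |n|_w=\delta,\ x\in B^w_n\}$. A pair $(w,x)$ lies in it iff $|n|_w=\delta$ and either $x(1)=1$, or there are $m,i$ and $\delta'<\delta$ with $|m|_w=\delta'$ and $(w,(x)_{m,i})\notin D_{m,\delta'}$. By \eqref{level} and induction, $D_{n,\delta}\in\bS_{\delta+2}$. For $w\in\WO_\gamma$, the condition $x\in Z^w_0$ says that, for all $m,i$ and all $\delta<\gamma$, if $|m|_w=\delta$ then $(w,(x)_{m,i})\in D_{m,\delta}$. This is a $\bP_\gamma$ condition. So $x\in Z^w_l$ is $\bP_{\gamma+l}$ relative to the $\bP_{\gamma+1}$ set $\WO_\gamma\times2^\om$, which gives (b).
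\end{proof}

\begin{proof}[End of proof of Theorem~\ref{ranks}]
By Lemma~\ref{nec}, it remains to prove that (d) implies (c). By (F3) we may assume that the cut $\alpha$ is greater than $\om$. Write $\alpha=\theta+k$, with $\theta$ a limit ordinal and $k<\om$. Let $I=\{k\}$ if $k\geq1$, and $I=\{1,2,\dots\}$ if $k=0$. Consider the $\Pi^1_1$ set
\[P=\{(l,w,y,x)\mid l\in I,\ (w,y)\in C,\ x\in Z^w_l\}.\]
We view it as a subset of $2^\om$, by writing $0^l1$ followed by the interleaving of $w,y,x$. It is the countable union of the pieces obtained by fixing $l\in I$ and the limit ordinal $\gamma=|w|<\alpha$. By Lemmas~\ref{witness} and~\ref{uniform}, such a piece is $\bP_{\gamma+l}$, and every $\bP_{\gamma+l}$ set reduces to $P$.

If $k\geq1$, the pieces with $\gamma<\theta$ have rank less than $\theta$, so their union is $\bS_\theta$. The one remaining piece is $\bP_\alpha$, so $P$ is $\bP_\alpha$-complete. If $k=0$, the ordinals $\gamma+l$ are less than $\alpha$ and cofinal in $\alpha$, so $P$ is $\bS_\alpha$ and has no smaller rank. In both cases the complement of $P$ is a $\Si^1_1$ set of Borel rank $\alpha$.
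\end{proof}

\begin{Cor}\label{gaps}
\leavevmode
\begin{enumerate}
\item[(a)] Every $\alpha$ with $1\leq\alpha\leq\delta^1_2$ is the Borel rank of an infinitary rational relation.
\item[(b)] The ordinals below $\gamma^1_2$ which are not the Borel rank of any $\Si^1_1$ set, and hence of any infinitary rational relation, are cofinal in $\gamma^1_2$.
\end{enumerate}
\end{Cor}

\begin{proof}
Observe that if $A\subseteq\WO$ is $\Si^1_2$ and $\sup\{|w|+1\mid w\in A\}$ is countable, then this supremum is a cut.

(a) An ordinal with a $\Delta^1_2$ code is clearly a cut. Uniformize, with respect to the index, a $\Pi^1_1$ set universal for the $\Pi^1_1$ subsets of $2^\om\times2^\om$. The non-empty sections of the result are exactly the $\Pi^1_1$ singletons. So by (F4) the set of $\Delta^1_2$ elements of $\WO$ is $\Si^1_2$, and $\delta^1_2$ is a cut.

(b) By Theorem~\ref{ranks} and (F6), the supremum of the cuts is $\gamma^1_2$. So it suffices to show that, for every cut $\beta$, the least ordinal $\mu\geq\beta$ which is not a cut lies below some cut. Note that $\mu$ is countable, as there are only countably many cuts.

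Enumerate the $\Si^1_2$ sets as $\{w\mid\exists y\ \ T_{e,w,y}\text{ is well-founded}\}$, for $e\in\om$, where $T$ is a recursive tree. For $\eta<\om_1$, put
\[\alpha_e(\eta)=\sup\{|w|+1\mid w\in\WO_{<\eta}\text{ and some }T_{e,w,y}\text{ has rank less than }\eta\}.\]
This is non-decreasing in $\eta$. Let $\alpha_e\leq\om_1$ be its supremum. By the observation above, the countable ordinals among the $\alpha_e$ are exactly the cuts. Choose $e_0$ with $\alpha_{e_0}=\beta$. Let $\mu(\eta)$ be the least ordinal which is at least $\alpha_{e_0}(\eta)$ and differs from every $\alpha_e(\eta)$. It is countable.

If $\alpha_e$ is countable, then $\alpha_e(\eta)=\alpha_e$ from some countable stage on. Otherwise $\alpha_e(\eta)>\mu$ from some countable stage on. As there are countably many indices, $\mu(\eta)=\mu$ from some countable stage on. Therefore
\[\nu=\sup\{\mu(\eta)+1\mid\eta<\om_1\}\]
is countable and greater than $\mu$. We show that $\nu$ is a cut.

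For $u,v\in\WO$, the condition $|v|<\alpha_e(|u|)$ is $\Si^1_1$ by (F1). So is $|v|\leq\alpha_e(|u|)$, which says that every proper initial segment of $v$ satisfies the former condition. Hence $|v|=\alpha_e(|u|)$ is $\Delta^1_2$. Now $|v|\leq\mu(|u|)$ iff the type of every proper initial segment of $v$ is less than $\alpha_{e_0}(|u|)$ or equal to some $\alpha_e(|u|)$. This adds only quantifiers over integers, so it is a $\Si^1_2$ condition. Finally, $|v|<\nu$ iff $|v|\leq\mu(|u|)$ for some $u\in\WO$. Thus $\WO_{<\nu}$ is $\Si^1_2$.
\end{proof}

\section{Concluding remarks}

With respect to Wadge degrees, the hierarchy of $2$-tape B\"uchi automata by number of states has exactly two levels. The Borel rank $\delta^1_2$ separates them: it occurs with two states by Theorem~\ref{ranks} and Corollary~\ref{gaps}, and it does not occur with one state by Theorem~\ref{one}.

For two states we have determined the set of Borel ranks. For one state, and for $\om$-powers of $1$-counter languages, we have determined its supremum, but not which non-recursive ordinals below $\delta^1_2$ belong to it. We also leave open the description of the Wadge degrees in these two classes.

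\end{document}
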